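\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}

\title{A Short Classification of Affine-like Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Serre's criterion recognises affine varieties by the vanishing of the
higher cohomology of every coherent sheaf. One may try to test only the
sheaves of differential forms. This leads to a problem of
Peternell \cite{Peternell}.

\medskip
\noindent{\it Question}: Which smooth connected complex algebraic
varieties $Y$ satisfy
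\begin{equation}\tag{$*$}\label{star}
\rH^i(Y,\Omega^j_Y)=0\qquad (i>0,\ j\geq 0)\,?
\end{equation}

Mohan Kumar \cite{MK} found the answer for surfaces. We give a shorter
proof of his theorem, including the converse.

\begin{thm}[Mohan Kumar]\label{main}
A smooth surface $Y$ satisfies \eqref{star} if and only if it belongs to
the following list.
\begin{enumerate}
\item Affine surfaces.
\item The complement of the canonical section in $\PP(V)$, where $V$ is
the non-split extension of $\cO_C$ by $\cO_C$ on an elliptic curve $C$.
\item The complement, in a smooth projective rational surface, of an
effective anticanonical divisor $D$ of type $\tilde D_8$ or $\tilde E_8$
such that $D^2=0$ and $\cO_D(D)$ has infinite order.
\end{enumerate}
\end{thm}

As usual, the type in (3) means that the components of $D$ are smooth
rational $(-2)$-curves with the stated dual graph.

The argument of \cite{MK}, which is the only earlier proof I know, splits
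according to whether $\cO_D(D)$ is torsion. The torsion case takes ten
lemmas and ends with an appeal to a result of Neeman. Two observations
replace this analysis. First, a single counting formula computes
$h^1(nD)$ in both cases (Lemma~\ref{count}), and gives $K\cdot D=p_g=0$.
Second, de Rham cohomology provides a regular $2$-form on $Y$, which can
then have no zeros. So $K$ is linearly equivalent to a negative multiple
of $D$, and Noether's formula leaves two possibilities, each settled in
one lemma. Neeman's result, Zariski decomposition and formal duality are
not needed. In the converse, a cocycle identity takes the place of formal
de Rham cohomology.

\medskip
\noindent{\it Acknowledgements}. No result of \cite{MK} is assumed, but
several of its ideas are kept (numbers refer to the arXiv version). These
are the reduction to a semi-definite boundary, the study of $h^1(nD)$
through the thickenings of $D$ and Riemann--Roch (Lemmas 3.3--3.8 there),
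and the count of Betti numbers (Lemma 4.2 there).
Lemma~\ref{sections} below is a classical lemma of Mumford \cite{Mumford}
and Ramanujam; see \cite[II.12]{BPV}. The logarithm in
Lemma~\ref{periodic} is a standard device, used for instance in
\cite[Lemma 2.2]{LL}; general periodicity theorems for $h^0(nD)$ go back
to Cutkosky and Srinivas \cite{CS}. Related classifications of nef
divisors of square zero are due to F.~Sakai \cite{FSakai}. The link
between $\cO_D(D)$ and the periods of the $2$-form, which lies behind
Theorem~\ref{converse}, is familiar from the work of
H.~Sakai \cite{HSakai}.

\section{Some lemmas on the boundary}

We use the basic theory of surfaces freely \cite{BPV,Beauville}. We also
use Grothendieck's theorem \cite{Grothendieck}, that for every smooth
variety $Y$ there is a spectral sequence
\begin{equation}\label{dR}
E_1^{j,i}=\rH^i(Y,\Omega^j_Y)\ \Longrightarrow\ \rH^{i+j}(Y,\C).
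\end{equation}

Throughout, $X$ is a smooth projective completion of the surface $Y$ such
that $Z=X-Y$ is a union of irreducible curves $E_1,\dots,E_r$. We write
$K$, $q$, $p_g$ for the canonical divisor, irregularity and geometric
genus of $X$, and $H$ for an ample divisor. If $D$ is effective with
support $Z$ and $W$ is a vector bundle on $X$, then
\begin{equation}\label{limit}
\rH^i(Y,W)=\varinjlim_n\rH^i(X,W(nD)),
\end{equation}
because $Y\to X$ is an affine morphism and cohomology commutes with
direct limits.

Except when proving the converse, we suppose that {\it $Y$ satisfies
\eqref{star} and is not affine}, and we choose $X$ with $r$ as small as
possible.

\begin{lemma}\label{top}
Every class in $\rH^2(Y,\C)$ is represented by a regular $2$-form, and
$\rH^1(X,\C)\to\rH^1(Z,\C)$ is injective. The set $Z$ is connected and
meets every curve of $X$. If $r>1$, no $E_i$ is a $(-1)$-curve.
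\end{lemma}

\begin{proof}
By \eqref{star} and \eqref{dR}, the complex of global regular forms
computes $\rH^*(Y,\C)$. This gives the first assertion, and also
$\rH^3(Y,\C)=\rH^4(Y,\C)=0$. Dually $\rH^1_c(Y,\C)=\rH^0_c(Y,\C)=0$. So
restriction from $X$ to $Z$ is bijective on $\rH^0$ and injective on
$\rH^1$. In particular $Z$ is non-empty and connected.

The class of $H$ on $Y$ is that of a regular $2$-form, and such a form
pulls back to zero on any smooth curve. A complete curve
$\Gamma\subset Y$ would therefore have $H\cdot\Gamma=0$, which is
impossible. Finally, if $r>1$, contracting a $(-1)$-curve in the
connected curve $Z$ would lower $r$.
\end{proof}

Call a divisor $D=\sum a_iE_i$, with all $a_i>0$, {\it fibre-like} if
$D\cdot E_i=0$ for all $i$ and every divisor $A$ supported on $Z$ with
$A^2\geq0$ is an integer multiple of $D$.

\begin{lemma}\label{fibre}
There is a fibre-like divisor $D$.
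\end{lemma}

\begin{proof}
The symmetric matrix $(E_i\cdot E_j)$ is non-negative off the diagonal
and its graph is connected. By the Perron--Frobenius theorem its largest
eigenvalue $\lambda$ is simple and has an eigenvector with positive
entries. If $\lambda=0$, this vector can be scaled to have coprime
integer entries, and it is the required $D$. If $\lambda\neq0$, we
approximate it by a rational vector and clear denominators. We obtain an
effective $D$ with support $Z$ such that every $D\cdot E_i$ has the sign
of $\lambda$.

Suppose $\lambda>0$. Since every curve meets $Z$, the Nakai--Moishezon
criterion shows that $D$ is ample. Then $Y$ is affine, contrary to
assumption.

Suppose $\lambda<0$. Then $\cO_D(-D)$ is ample, so
$h^0(\cO_D(nD))=h^1(\omega_D(-nD))=0$ for $n\gg0$. The maps
$\rH^1((n-1)D)\to\rH^1(nD)$ are thus injective for $n\gg0$. These spaces
are eventually non-zero, since $D^2<0$ gives $\chi(nD)\to-\infty$. By
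\eqref{limit}, $\rH^1(Y,\cO_Y)\neq0$, contrary to \eqref{star}.
\end{proof}

Fix this $D$. The next two lemmas hold for any fibre-like divisor; their
proofs do not use \eqref{star} or the minimality of $r$.

\begin{lemma}\label{sections}
Let $L$ be a line bundle on $D$ of degree zero on each $E_i$. A non-zero
section of $L$ vanishes nowhere. Hence $h^0(L)=1$ if $L$ is trivial, and
$h^0(L)=0$ otherwise.
\end{lemma}

\begin{proof}
Given a section $s\neq0$, take a maximal divisor $A$ with $0\leq A\leq D$
and $s|_A=0$. Then $B=D-A\neq0$. For each component $E$ of $B$, the
restriction of $s$ to $A+E$ is a non-zero section of
$\ker(L|_{A+E}\to L|_A)=L|_E\otimes\cO_E(-A)$. Thus $A\cdot E\leq0$, and
$A^2=-A\cdot B\geq0$. So $A$ is a multiple of $D$, which forces $A=0$.
Therefore $s$ is non-zero on each $E_i$, and has no zero there because
the degree is zero. In particular evaluation at a point is injective on
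$\rH^0(L)$.
\end{proof}

\begin{lemma}\label{betti}
If $\rH^1(X,\C)\to\rH^1(Z,\C)$ is injective, then
\[
b_2(Y)=\bigl(b_1(Z)-2q\bigr)+\bigl(b_2(X)-r\bigr),
\]
where the first bracket is at least $0$ and the second is at least $1$.
\end{lemma}

\begin{proof}
The classes of $E_1,\dots,E_r,H$ are independent in $\rH^2(X,\Q)$.
Indeed, let $A+cH$ have class zero, with $A$ supported on $Z$.
Intersecting with $D$ gives $c=0$. Then $A^2=0$, so $A$ is a multiple of
$D$, and $A\cdot H=0$ gives $A=0$. It follows that $b_2(X)>r$ and that
$\rH^2(X,\C)\to\rH^2(Z,\C)=\C^r$ is onto. Now count dimensions in the
exact sequence
\[
0\to\rH^1(X)\to\rH^1(Z)\to\rH^2_c(Y)\to\rH^2(X)\to\rH^2(Z)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{nozero}
If $M$ is a line bundle on $X$ with $M\cdot D=0$, a non-zero section of
$M|_Y$ has no zero on $Y$. Consequently $\rH^0(Y,\cO_Y)=\C$, and
$h^0(nD)=1$ for $n\geq0$.
\end{lemma}

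\begin{proof}
The divisor of the section on $X$ is $A+G$, where $A$ is supported on $Z$
and $G$ is effective with no component in $Z$. We have
$G\cdot D=M\cdot D=0$. As every curve meets $Z$, $G=0$. For the second
assertion, apply this to $f-f(y)$, with $f$ a regular function and
$y\in Y$.
\end{proof}

For $l\geq1$ let $N_l$ be the restriction of $\cO_X(D)$ to the scheme
$lD$.

\begin{lemma}\label{count}
For every $n\geq0$,
\[
h^1(nD)=\#\{\,l\geq1 : N_l^{\,n+l}\text{ is trivial}\,\}.
\]
\end{lemma}

\begin{proof}
The sheaves $Q_l=\cO_X((n+l)D)/\cO_X(nD)$ form an increasing chain, with
$Q_0=0$, $Q_l=N_l^{n+l}$ and $Q_l/Q_{l-1}=N_1^{n+l}$. Since
$h^0(nD)=h^0((n+l)D)$,
\[
\rH^0(Q_l)=\ker\bigl(\rH^1(nD)\to\rH^1((n+l)D)\bigr).
\]
By \eqref{limit} and $\rH^1(Y,\cO_Y)=0$, these kernels exhaust
$\rH^1(nD)$. The jump $h^0(Q_l)-h^0(Q_{l-1})$ is the rank of the
restriction map $\rH^0(N_l^{n+l})\to\rH^0(N_1^{n+l})$. By
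Lemma~\ref{sections} this rank is at most one, and it is one exactly when
$N_l^{n+l}$ has a nowhere vanishing section.
\end{proof}

\begin{lemma}\label{periodic}
$K\cdot D=0$ and $p_g=0$.
\end{lemma}

\begin{proof}
We first show that $h^1(nD)$ is periodic for $n\geq0$. If $N_1$ has
infinite order, $h^1(nD)$ is identically zero by Lemma~\ref{count}. Let
$N_1$ have finite order $p$, and let $\cI$ be the nilpotent ideal of $D$
in $lD$. The global units of $D$ are constants by Lemma~\ref{sections},
so they lift to $lD$. Hence
\[
\ker(\Pic lD\to\Pic D)=\rH^1(1+\cI)\cong\rH^1(\cI),
\]
the isomorphism being the logarithm. This group is torsion-free and
contains $N_l^p$. So the order of each $N_l$ is either $p$ or infinite,
and the set counted in Lemma~\ref{count} depends only on $n$ modulo $p$.

Thus $h^1(nD)=h^1(\cO_X)=q$ for infinitely many $n>0$. Also $h^0(nD)=1$,
and $h^2(nD)=h^0(K-nD)=0$ for $n\gg0$. By Riemann--Roch,
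\[
1-q=1-q+p_g-\tfrac n2\,K\cdot D
\]
for infinitely many $n$, and both assertions follow.
\end{proof}

\begin{lemma}\label{canonical}
$K\sim-mD$ for an integer $m\geq1$. Moreover $b_2(X)=10-8q$, $r=9-8q$ and
$b_1(Z)=2q$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{top} and~\ref{betti}, $b_2(Y)\geq1$, and so $Y$ carries a
regular $2$-form $\omega\neq0$. Since $K\cdot D=0$, Lemma~\ref{nozero}
shows that $\omega$ has no zero on $Y$ and that
$\rH^0(Y,\Omega^2_Y)=\C\omega$. Hence $b_2(Y)=1$, and we may take
$K=\operatorname{div}\omega$, which is supported on $Z$.

If $r>1$, each $E_i$ has $E_i^2<0$ and is not a $(-1)$-curve, so
$K\cdot E_i\geq0$ by adjunction. Therefore, whatever $r$ is,
$K\cdot D=0$ forces $K\cdot E_i=0$ for all $i$. Then $K^2=0$, so $K=-mD$
for an integer $m$, and $m\geq1$ because $p_g=0$.

Noether's formula now reads $12(1-q)=2-4q+b_2(X)$, that is,
$b_2(X)=10-8q$. As $b_2(Y)=1$, the two brackets in Lemma~\ref{betti}
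equal $0$ and $1$.
\end{proof}

Since $r\geq1$, either $q=1$ or $q=0$.

\section{Ruled case}

\begin{lemma}\label{ruled}
If $q=1$, then $Y$ is as in Theorem~\ref{main}\,(2).
\end{lemma}

\begin{proof}
Here $b_2(X)=2$ and $r=1$, so $D$ is an integral curve. The Albanese map
$\pi:X\to C$ is a fibration with connected fibres over an elliptic curve.
Every fibre meets $D$, so $D$ dominates $C$. For a general fibre $F$,
\[
2g(F)-2=K\cdot F=-m\,D\cdot F<0 .
\]
Hence $F\cong\PP^1$ and $m\,D\cdot F=2$. Thus $X$ is obtained by blowing
up a $\PP^1$-bundle over $C$, and since $b_2(X)=2$ it is itself such a
bundle.

The trace splits $\cO_C\to\pi_*\cO_D$, so $\rH^1(\cO_X)=\rH^1(\cO_C)$
injects into $\rH^1(\cO_D)$. As $\rH^0(\cO_D)=\C$, this says that
$h^1(-D)=0$. But $h^1(K)=q=1$, so $m\neq1$. Therefore $D\cdot F=1$ and
$D$ is a section.

Write $X$ as the bundle of lines in a rank two vector bundle $V$, twisted
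so that $D$ corresponds to the subbundle in
\[
0\to\cO_C\to V\to L\to0 .
\]
The normal bundle of $D$ is $L$, so $\deg L=D^2=0$. A splitting would
give a complete curve in $Y$. So the sequence is non-split,
$\rH^1(L^{-1})\neq0$, and $L\cong\cO_C$.
\end{proof}

\begin{lemma}\label{serre}
The surfaces in Theorem~\ref{main}\,(2) satisfy \eqref{star}.
\end{lemma}

\begin{proof}
The map $\pi:Y\to C$ is the bundle of splittings of $V\to\cO_C$. Over an
affine cover of $C$ it has fibre coordinates $t_\alpha$ for which the
cocycle $e_{\alpha\beta}=t_\beta-t_\alpha$ generates $\rH^1(\cO_C)=\C$.
So $\Omega^1_Y$ is an extension of $\cO_Y$ by $\cO_Y$, and $\Omega^2_Y$
is trivial. As $Y$ is affine over a curve, it is enough to show that
$\rH^1(C,\pi_*\cO_Y)=0$.

Let $\cA_n\subset\pi_*\cO_Y$ consist of the polynomials of degree at most
$n$ in the fibre coordinate, with $\cA_{-1}=0$. The coefficient of $t^n$
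identifies $\cA_n/\cA_{n-1}$ with $\cO_C$. The cocycle
$c_n=(t_\beta^{n+1}-t_\alpha^{n+1})$ has values in $\cA_n$ and maps to
the generator $(n+1)e_{\alpha\beta}$ of $\rH^1(\cO_C)$. By induction
$c_0,\dots,c_n$ span $\rH^1(\cA_n)$. They are all coboundaries in
$\pi_*\cO_Y$, so $\rH^1(\pi_*\cO_Y)=\varinjlim\rH^1(\cA_n)=0$.
\end{proof}

\section{Rational case}

\begin{lemma}\label{rational}
If $q=0$, then $Y$ is as in Theorem~\ref{main}\,(3).
\end{lemma}

\begin{proof}
We have $q=h^0(2K)=0$, so $X$ is rational by Castelnuovo's criterion.
Riemann--Roch gives $\chi(nD)=1$ for all $n\in\Z$. For $n=-1$ we get
$h^0((1-m)D)=h^2(-D)\geq1$, so $m=1$ and $D\sim-K$. For $n\geq0$ we have
$h^0(nD)=1$ and $h^2(nD)=0$, so $h^1(nD)=0$. Taking $l=1$ in
Lemma~\ref{count}, we see that no positive power of $\cO_D(D)$ is
trivial.

By Lemma~\ref{canonical}, $r=9$ and $b_1(Z)=0$. Each $E_i$ has $E_i^2<0$
and $K\cdot E_i=0$, so it is a smooth rational $(-2)$-curve. A connected
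configuration of such curves whose form is negative semi-definite and
degenerate has an extended Dynkin diagram of type $\tilde A$, $\tilde D$
or $\tilde E$ as its dual graph \cite[I.2]{BPV}. Those with nine vertices
are $\tilde A_8$, $\tilde D_8$ and $\tilde E_8$. The first is a cycle,
and is excluded by $b_1(Z)=0$.
\end{proof}

Lemmas~\ref{ruled} and~\ref{rational} show that the list in
Theorem~\ref{main} is exhaustive. Affine surfaces satisfy \eqref{star},
so after Lemma~\ref{serre} only the following remains.

\begin{thm}\label{converse}
The surfaces in Theorem~\ref{main}\,(3) satisfy \eqref{star}.
\end{thm}

\begin{proof}
Since $X$ is rational and $K^2=0$, we have $b_2(X)=10$, and $X$ contains
a $(-1)$-curve. This curve has intersection number one with $D\sim-K$, so
the multiplicities of $D$ are coprime. Also $D\cdot E_i=-K\cdot E_i=0$,
and the form of $\tilde D_8$ or $\tilde E_8$ is negative semi-definite
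with kernel of rank one. Thus $D$ is fibre-like. As $b_1(Z)=q=0$,
Lemma~\ref{betti} gives $b_2(Y)=1$.

By Serre duality $\rH^2(X,\Omega^j_X(nD))=0$ for $n\gg0$, so
$\rH^2(Y,\Omega^j_Y)=0$ by \eqref{limit}. By Lemma~\ref{sections},
$\rH^0(\cO_D(nD))=0$ for $n\geq1$. Hence $h^0(nD)=1$ for $n\geq0$, and
$h^1(nD)=0$ by Riemann--Roch. So $\rH^0(Y,\cO_Y)=\C$ and
$\rH^1(Y,\cO_Y)=0$. A rational $2$-form $\omega$ with divisor $-D$
trivialises $\Omega^2_Y$, so $\rH^0(Y,\Omega^2_Y)=\C\omega$ and
$\rH^1(Y,\Omega^2_Y)=0$. Now \eqref{dR} gives an exact sequence
\[
0\to\C\omega\big/d\,\rH^0(Y,\Omega^1_Y)\to\rH^2(Y,\C)\to
\rH^1(Y,\Omega^1_Y)\to0 .
\]
Since $b_2(Y)=1$, we need only rule out $\omega=d\theta$ with
$\theta\in\rH^0(Y,\Omega^1_Y)$.

Suppose such a $\theta$ exists. We pass to analytic sheaves, which by
GAGA changes neither coherent cohomology nor Picard groups on $X$ and
$D$. Let $U$ be an open neighbourhood of $Z$ which deformation retracts
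onto $Z$. Since $D\cdot E_i=0$ for all $i$, the Chern class of $\cO(D)$
vanishes in $\rH^2(U,\Z)=\Z^9$. By the exponential sequence there are, on
a suitable cover of $U$, local equations $f_\alpha$ of $D$ and an
additive holomorphic cocycle $g=(g_{\alpha\beta})$ with
$f_\beta/f_\alpha=\exp g_{\alpha\beta}$. The class
$g|_D\in\rH^1(\cO_D)$ is non-zero, because $\cO_D(D)$ is non-trivial.

Let $\Omega^k(*D)$ be the sheaf of meromorphic $k$-forms on $X$ with
poles only on $Z$, and define $\cP^k$ by
\begin{equation}\label{polar}
0\to\Omega^k_X\to\Omega^k(*D)\to\cP^k\to0 .
\end{equation}
The connecting maps $\delta:\rH^1(\cP^k)\to\rH^2(X,\Omega^k_X)$ commute
with $d$. As $\cP^k$ is supported on $Z$, our cocycle defines classes
$[g\theta]\in\rH^1(\cP^1)$ and $[g\omega]\in\rH^1(\cP^2)$. We have
\[
d(g_{\alpha\beta}\theta)-g_{\alpha\beta}\,\omega
=\frac{df_\beta}{f_\beta}\wedge\theta-\frac{df_\alpha}{f_\alpha}\wedge\theta ,
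\]
and the right side is a coboundary. So $[g\omega]=d[g\theta]$, and
$\delta[g\omega]=d\,\delta[g\theta]=0$, because $\rH^2(X,\Omega^1_X)=0$
on a rational surface.

On the other hand, multiplication by $\omega$ maps the sequence
\[
0\to\cO_X(-D)\to\cO_X\to\cO_D\to0
\]
to the sequence \eqref{polar} with $k=2$, and is an isomorphism on the
left-hand terms. It identifies $\delta[g\omega]$ with the image of $g|_D$
under the connecting map $\rH^1(\cO_D)\to\rH^2(\cO_X(-D))$. That map is
injective since $\rH^1(\cO_X)=0$. So $\delta[g\omega]\neq0$, a
contradiction.
\end{proof}

\noindent{\it Remark}. Surfaces of type (3) do exist. Examples of both
types are constructed at the end of \cite{MK}; the construction plays no
part in the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BPV} W.~Barth, C.~Peters and A.~Van de Ven, {\it Compact Complex
Surfaces}, Springer, 1984.

\bibitem{Beauville} A.~Beauville, {\it Complex Algebraic Surfaces},
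2nd ed., Cambridge University Press, 1996.

\bibitem{CS} S.~D.~Cutkosky and V.~Srinivas, On a problem of Zariski on
dimensions of linear systems, {\it Ann. of Math.} {\bf 137} (1993),
531--559.

\bibitem{Grothendieck} A.~Grothendieck, On the de Rham cohomology of
algebraic varieties, {\it Publ. Math. IH\'ES} {\bf 29} (1966), 95--103.

\bibitem{LL} A.~Laface and S.~Li, Growth of linear systems and bounded
cohomology on surfaces, arXiv:2612.47723.

\bibitem{MK} N.~Mohan Kumar, Affine-like surfaces, {\it J. Algebraic
Geom.} {\bf 2} (1993), 689--703; arXiv:alg-geom/9206003.

\bibitem{Mumford} D.~Mumford, Enriques' classification of surfaces in
char $p$: I, in {\it Global Analysis}, University of Tokyo Press, 1969,
325--339.

\bibitem{Peternell} T.~Peternell, Hodge-Kohomologie und Steinsche
Mannigfaltigkeiten, in {\it Complex Analysis}, Aspects of Mathematics
E17, Vieweg, 1991, 235--246.

\bibitem{FSakai} F.~Sakai, $D$-dimensions of algebraic surfaces and
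numerically effective divisors, {\it Compositio Math.} {\bf 48} (1983),
101--118.

\bibitem{HSakai} H.~Sakai, Rational surfaces associated with affine root
systems and geometry of the Painlev\'e equations, {\it Comm. Math.
Phys.} {\bf 220} (2001), 165--229.

\end{thebibliography}
\end{document}
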